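\documentclass[onecolumn, aps, prd, amsmath, amssymb, 12pt]{revtex4-2}

\usepackage{bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\begin{document}
\title{LQG-modified dispersion relations beyond threshold kinematics: anomalous transparency and the detection of cosmic photons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dispersion relations modified by loop quantum gravity (LQG) can raise the Breit-Wheeler threshold and make the Universe transparent to gamma rays. We determine how far this effect can go for a photon that must still start an air shower. For arbitrary small isotropic corrections to the photon and electron dispersion relations, we derive the Breit-Wheeler and Bethe-Heitler cross sections with their full dependence on the electron mass. The second covers the transition to strong suppression, which shower analyses currently treat by interpolation. We then consider all corrections that increase the energy cost of a pair. For this class we obtain the optimal bound on atmospheric conversion at a given threshold shift, and an explicit bound on the gamma-ray horizon at a given conversion length. If the conversion length of a 1.42 PeV photon in air is at most twice the standard one, its threshold rises by less than a factor of 4 and its mean free path is below 0.75 Mpc, whatever the functional form of the corrections.

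\vspace{0.4cm}

keywords: loop quantum gravity, Lorentz Invariance Violation, Threshold Anomalies, Pair Production Cross Sections, Gamma-Ray Horizon.
\end{abstract}

\maketitle

\section{Introduction}

Lorentz invariance fixes the relation between the energy and the momentum of every particle, and with it the threshold of every reaction. For this reason, a very small Lorentz invariance violation (LIV) can have large consequences at high energies~\cite{coleman,mattingly}. Semiclassical states of loop quantum gravity (LQG) provide one motivation for such a violation. Gambini and Pullin~\cite{gambini} and Alfaro et al.~\cite{alfaro1,alfaro2} derived effective hamiltonians in this setting, which lead to modified dispersion relations (MDRs) for photons and fermions.

Gamma-ray astronomy now reaches the energies at which these corrections matter. The Large High Altitude Air Shower Observatory (LHAASO) reported a 1.42 PeV photon from the Cygnus region in 2021~\cite{lhaaso21}, and has since observed photons of up to 3.7 PeV from Cygnus X-3~\cite{cygx3}. Such photons are absorbed by the cosmic microwave background (CMB) and by the extragalactic background light through the Breit-Wheeler effect, $\gamma\gamma\to e^+e^-$~\cite{breit}. Kifune~\cite{kifune} and Klu\'zniak~\cite{kluzniak}, in 1999, noticed that LIV can close this channel. Jacobson et al.~\cite{jlm} and H. Li and Ma~\cite{lima} classified the resulting threshold anomalies for power-law MDRs. More recently, Mour\~ao, Levy and Helay\"el-Neto~\cite{source} reduced the LQG relation to $\omega^2=k^2-\xi k^3$, kept the electrons relativistic, and studied the discriminant of the cubic threshold equation. For $\xi=5.5\times10^{-27}\,\mathrm{eV^{-1}}$ they found an unlimited gamma-ray horizon, which they proposed as an explanation of the 1.42 PeV event.

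A threshold, however, does not determine a mean free path. Moreover, a photon is recognized on the ground through the shower that follows its conversion into a pair in the air, by the Bethe-Heitler effect~\cite{bethe}. Vankov and Stanev~\cite{vankov}, in 2002, argued from the formation length that LIV suppresses this conversion too. Rubtsov et al.~\cite{rss12}, in 2012, computed both cross sections for operators of dimension four and six, with logarithmic accuracy and in asymptotic regimes, and later used shower formation to constrain LIV~\cite{rss17}. Carmona et al.~\cite{carmona}, in 2024, kept the electron mass in the Breit-Wheeler cross section for a $k^4$ term in the photon sector alone. The subject is reviewed in Ref.~\cite{troitsky}. For the Bethe-Heitler effect, Martynenko et al.~\cite{martynenko} noted in 2026 that they knew of no first-principles calculation across the transition to strong suppression, and identified the interpolation that replaces it as a systematic uncertainty.

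Our purpose is to obtain both cross sections without choosing a power law, without assuming relativistic electrons, and without neglecting the electron mass. We use the light-cone wave function method of Bjorken, Kogut and Soper~\cite{bks} and its dipole form~\cite{nz}. We show that all the LIV parameters enter both processes through a single effective mass, which depends on how the two leptons share the photon momentum.

Our main results are the two inequalities that follow from this common structure. Equation~\eqref{main1} gives the largest conversion cross section compatible with a given threshold shift. Equation~\eqref{main2} bounds the mean free path in terms of the conversion length. To our knowledge, previous relations between transparency and shower formation were tied to particular MDRs, whereas these hold for the whole class of corrections that hinder pair creation.

The paper proceeds as follows. Section II defines the hamiltonian. Section III derives the threshold, the two cross sections and the two inequalities. Section IV gives closed forms for the LQG model and connects them with observations. Section V contains our conclusions.

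\section{LQG-modified dispersion relations}

We begin with the photon sector. As in Ref.~\cite{source}, we drop the nonlinear term of the effective hamiltonian of Ref.~\cite{alfaro1}. Its transverse part then takes the form
\begin{equation}
H_\gamma=\frac12\int d^3x\,\left(\vec E\cdot G\vec E+\vec B\cdot G\vec B\right),
\end{equation}
where $G$ multiplies a mode of momentum $k$ and helicity $\pm$ by $\omega_\pm/k$. With the characteristic scale set to $\mathcal L=1/k$, the frequencies are $\omega_\pm=k+w_\pm(k)$, where
\begin{equation}\label{w}
w_\pm(k)=k\left[\theta_7(\ell_pk)^{2+2\Upsilon}-2\theta_3(\ell_pk)^2\pm2\theta_8\,\ell_pk\right].
\end{equation}
Here $\ell_p$ is the Planck length, and $\theta_i$ and $\Upsilon$ are parameters of the semiclassical state. Each mode is an oscillator of mass $1/G$ and frequency $Gk$. The vector potential of one photon in unit volume therefore has the usual amplitude $1/\sqrt{2k}$.

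The model of Ref.~\cite{source} corresponds to $\theta_3=\theta_8=0$ and $\Upsilon=-1/2$, so that $w=-\xi k^2/2$ with $\xi=-2\theta_7\ell_p$. We will not need this truncation, or even the form \eqref{w}. We treat one helicity at a time and let $w(k)$ be arbitrary.

The same LQG construction also corrects the fermions, with undetermined coefficients~\cite{alfaro2}. We therefore take the gauge-invariant Dirac hamiltonian
\begin{equation}\label{dirac}
h=\vec\alpha\cdot\vec\pi+\gamma^0m+eA^0+d(\vec\alpha\cdot\vec\pi),\qquad \vec\pi=-i\vec\nabla-e\vec A,
\end{equation}
where $m$ is the electron mass and $d$ is an arbitrary odd function. The free leptons satisfy $E^2=[p+d(p)]^2+m^2$, so that
\begin{equation}
E\simeq p+\frac{m^2}{2p}+d(p).
\end{equation}
Corrections that depend on the lepton helicity are included at the end of Sec.~\ref{red}.

We require the corrections to be smooth and small at the momenta involved:
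\begin{equation}\label{small}
|w'|\lesssim\zeta,\qquad |p^{\,j-1}d^{(j)}(p)|\lesssim\zeta\quad(j\geq1),\qquad \zeta\ll m/k .
\end{equation}
At 1.42 PeV we have $m/k\approx4\times10^{-10}$, while threshold anomalies begin at $\zeta\sim m^2/k^2\sim10^{-19}$. Condition \eqref{small} thus leaves room for very large anomalies. We work at tree level and at leading order in the high-energy expansion, but to all orders in $\zeta k^2/m^2$.

\section{Theoretical Basis}

In this section we first express the threshold through an effective mass. We then show that the same quantity controls the amplitudes for absorption in space and for conversion in the air. Finally, we eliminate it between the two processes.

\subsection{Threshold Anomalies}\label{thr}

Let the gamma photon move along the third axis. Consider an electron and a positron with longitudinal momenta $xk$ and $(1-x)k$ and transverse momenta $\pm\bm p$, and write $u=x(1-x)$. The energy of the pair exceeds that of the photon by
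\begin{equation}\label{Delta}
\Delta=\frac{\bm p^2+M^2(x)}{2ku},
\end{equation}
where
\begin{equation}\label{M}
M^2(x)=m^2+2ku\,\delta(x),\qquad \delta(x)=d(xk)+d\big((1-x)k\big)-w(k).
\end{equation}
The function $-\delta$ generalizes the quantity $\omega_{LV}$ of Ref.~\cite{rss12}. It is convenient to define
\begin{equation}
z(x)=\frac{M^2(x)}{m^2},\qquad \rho(x)=\frac{z(x)}{4u},\qquad \epsilon_0=\frac{m^2}{k}.
\end{equation}

A background photon of energy $\epsilon_b$, arriving at an angle $\theta$, can be absorbed when
\begin{equation}
\Delta=\nu\equiv\epsilon_b(1-\cos\theta).
\end{equation}
The sharing $x$ therefore opens at $\epsilon_b=\rho(x)\epsilon_0$, and the reaction opens at
\begin{equation}\label{R}
\epsilon_{th}=R\,\epsilon_0,\qquad R=\min_x\rho(x).
\end{equation}
The number $R$ is the factor by which the threshold exceeds that of special relativity (SR). The minimum in \eqref{R} accounts for the asymmetric thresholds of Ref.~\cite{jlm}. For $d=0$ and $w=-\xi k^2/2$ we find $R=1+\xi k^3/4m^2$, and $\epsilon_b=R\epsilon_0$ is the cubic equation of Ref.~\cite{source}.

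There are three cases:
\begin{itemize}
\item \textbf{Case I}: $z\geq1$ for all $x$. The corrections increase the energy cost of every pair, or leave it unchanged. This includes every $w\leq0$ with relativistic electrons. It also includes every universal law $d=w$ that is concave with $w(0)=0$, since such a function is subadditive.
\item \textbf{Case II}: $z\geq0$ for all $x$, but $z<1$ somewhere. The photon is stable, although some pairs cost less energy than in SR.
\item \textbf{Case III}: $z<0$ somewhere. Then $\Delta=0$ has solutions and the photon decays in vacuum.
\end{itemize}
Our cross sections apply to Cases I and II, away from the decay boundary $z=0$. We prove the inequalities in Case I and then extend them to Case II.

\subsection{High-Energy Reduction}\label{red}

In hole theory, pair production is a transition from a negative-energy state with $p_3=-(1-x)k$ to a positive-energy state with $p_3=xk$. Both states have $\alpha_3=+1$, up to small components. We split the wave function into parts $\phi_\pm$ with $\alpha_3=\pm1$. These are exchanged by the operator
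\begin{equation}
\mathcal K=\bm\alpha_\perp\cdot\bm\pi_\perp+\gamma^0m .
\end{equation}
For $d=0$ the Dirac equation reads
\begin{equation}
\left(i\partial_t\mp p_3-eA^0\pm eA^3\right)\phi_\pm=\mathcal K\phi_\mp .
\end{equation}
Every Fourier component that occurs has a frequency close to its $p_3$, so that $\phi_-\simeq(2p_3)^{-1}\mathcal K\phi_+$. Restoring $d$, we obtain the hamiltonian of $\phi_+$:
\begin{equation}\label{heff}
h_+=p_3+d(p_3)+e(A^0-A^3)+\mathcal K\,\frac1{2p_3}\,\mathcal K .
\end{equation}

We must justify keeping only $d(p_3)$. To this end, expand $d(\vec\alpha\cdot\vec\pi)$ around $\alpha_3p_3$, in the eigenbasis of the latter. The matrix elements of the first-order term are those of $\bm\alpha_\perp\cdot\bm\pi_\perp-e\alpha_3A^3$, multiplied by a divided difference of $d$, which is $O(\zeta)$. The second-order term, which includes the two-photon vertex required by gauge invariance, carries a second divided difference. This is $O(\zeta/uk)$, to be compared with $1/2p_3$ in \eqref{heff}. Higher orders carry additional powers of $M/uk$.

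With a transversely polarized gamma photon, these terms only correct those already present in \eqref{heff} at relative order $\zeta$. The exception is $eA^3d'$, which survives in the gauge $A^0=A^3$ used below. Compared with the transverse coupling, it is at most $O(\zeta k/M)$, which is small by \eqref{small}. In contrast, $d(p_3)$ must be kept, because it competes with $\Delta$.

Let the gamma photon have circular polarization $\bm\varepsilon$. The part of \eqref{heff} that is linear in its field gives the vertex
\begin{equation}\label{vertex}
-\frac{e}{\sqrt{2k}}\left[\frac{\mathcal K\,\bm\alpha_\perp\!\cdot\bm\varepsilon}{2xk}-\frac{\bm\alpha_\perp\!\cdot\bm\varepsilon\,\mathcal K}{2(1-x)k}\right]=-\frac{e}{\sqrt{2k}}\,\frac{N(\bm p)}{2ku},
\end{equation}
where, with $\Sigma_3$ the spin matrix,
\begin{equation}
N(\bm p)=(1-2x)\,\bm p\cdot\bm\varepsilon+i\Sigma_3\,(\bm p\times\bm\varepsilon)_3+m\gamma^0\bm\alpha_\perp\!\cdot\bm\varepsilon .
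\end{equation}
The sum over lepton spins is a trace over the two states with $\alpha_3=+1$. Defining $\|N\|^2=\frac12\mathrm{Tr}\,NN^\dagger$, we have
\begin{equation}\label{norm}
\|N\|^2=\left[x^2+(1-x)^2\right]\bm p^2+m^2=(1-2u)\,\bm p^2+m^2 .
\end{equation}
Dividing the vertex by $-\Delta$ gives $e\psi/\sqrt{2k}$, where
\begin{equation}\label{psi}
\psi(\bm p)=\frac{N(\bm p)}{\bm p^2+M^2(x)}
\end{equation}
is the pair wave function of the photon. Note that the numerator contains $m$, while the denominator contains $M$. The effect of LIV is therefore not a simple replacement of the electron mass.

Both targets considered below transfer a longitudinal momentum of order $\Delta$. This changes $d(p_3)$ only by $O(\zeta\Delta)$. Hence $M(x)$ has the same value before and after the interaction with the target.

Both targets also couple to $\phi_+$ through the unit spin matrix. Suppose then that $d$ depends on the chirality $\gamma_5$, which equals $\Sigma_3$ on $\phi_+$, and is not necessarily odd. This gives independent MDRs to the four lepton states. Each matrix element of $N$ now has its own energy denominator, and different elements do not interfere. Thus the three terms $x^2\bm p^2$, $(1-x)^2\bm p^2$ and $m^2$ of \eqref{norm} each carry their own $M(x)$. The rest of this section holds term by term, with the minimum in \eqref{R} taken over the three terms as well.

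\subsection{Breit-Wheeler Cross Section}

For the background photon we choose the gauge $A^0=A^3$. Its transverse amplitude $\bm A_b$ then satisfies $|\bm A_b|^2=1/2\epsilon_b$, and its two polarizations are orthogonal in the transverse plane. Up to corrections $O(\epsilon_b/M)$, it enters \eqref{heff} through the substitution $\bm p\to\bm p-e\bm A_b$, both in the vertex \eqref{vertex} and in the pair energy \eqref{Delta}.

The first substitution gives a contact term. The second gives a term with the energy denominator $-\Delta$. Their sum is
\begin{equation}
\mathcal T=\frac{e^2}{\sqrt{2k}}\,\frac{1}{2ku}\,\bm A_b\cdot\left[\bm\nabla_pN-\frac{N\,\bm\nabla_p\Delta}{\Delta}\right]=\frac{e^2\Delta}{\sqrt{2k}}\,\bm A_b\cdot\bm\nabla_p\psi .
\end{equation}
We apply the golden rule with the density of states $k\,dx\,d^2p/(2\pi)^3$, average over the background polarization, and divide by the flux $\nu/\epsilon_b$. With $\alpha=e^2/4\pi$, this gives
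\begin{equation}\label{golden}
\sigma_{BW}=\alpha^2\nu\int dx\,d^2p\;\delta_{\rm D}(\Delta-\nu)\,\|\bm\nabla_p\psi\|^2 ,
\end{equation}
where $\delta_{\rm D}$ is the Dirac delta function.

Let $D=\bm p^2+M^2$ and $y=M^2/D$. Since $N$ is linear in $(\bm p,m)$, Eq.~\eqref{norm} reduces the integrand to the two expressions
\begin{equation}
\sum_{i,j}\left(\partial_i\frac{p_j}{D}\right)^2=\frac{2\,[1-2y(1-y)]}{D^2},\qquad
\sum_i\left(\partial_i\frac mD\right)^2=\frac{4y(1-y)}{z\,D^2}.
\end{equation}
The delta function sets $D=us$, where $s=2k\epsilon_b(1-\cos\theta)$, and contributes a factor $2\pi ku$. We arrive at
\begin{equation}\label{BW}
\boxed{\;\sigma_{BW}=\frac{2\pi\alpha^2}{s}\int_{y\leq1}\frac{dx}{u}\left\{(1-2u)\big[1-2y(1-y)\big]+\frac{2y(1-y)}{z(x)}\right\},\quad y=\frac{M^2(x)}{us}.\;}
\end{equation}
For $z=1$ the integrand is $1/u-2+4y(1-y)$, which is the standard Breit-Wheeler distribution. For $m\to0$ the last term disappears and $y=\delta/\nu$, which reproduces the massless distribution obtained from Feynman rules in Sec.~3.3 of Ref.~\cite{rss12}.

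We now average over an isotropic background of spectral density $n(\epsilon)$. Changing the variable from $\theta$ to $s$, the mean free path $\lambda$ is given by
\begin{equation}\label{rate0}
\frac1\lambda=\int d\epsilon_b\,n(\epsilon_b)\int\frac{d\cos\theta}{2}(1-\cos\theta)\,\sigma_{BW}=2\int\frac{ds}{s}\,\sigma_{BW}(s)\,\mathcal N\!\left(\frac{s}{4k}\right),
\end{equation}
where $\mathcal N(\epsilon)=\epsilon^2\int_\epsilon^\infty n(\epsilon')\,d\epsilon'/\epsilon'^2$. At fixed $x$ we trade $s$ for $y$, using $|ds|/s^2=u\,dy/M^2$ and $s/4k=\rho\epsilon_0/y$. In terms of the Thomson cross section $\sigma_T=8\pi\alpha^2/3m^2$, the result is
\begin{equation}\label{rate}
\frac1\lambda=\frac{\sigma_T}{2}\int_0^1dx\left[\frac{2(1-2u)}{z}\,n_1(\rho\epsilon_0)+\frac1{z^2}\,n_0(\rho\epsilon_0)\right],
\end{equation}
with the effective target densities
\begin{equation}\label{n01}
n_1(\epsilon)=\frac32\int_0^1dy\,\big[1-2y(1-y)\big]\,\mathcal N(\epsilon/y),\qquad
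n_0(\epsilon)=6\int_0^1dy\;y(1-y)\,\mathcal N(\epsilon/y).
\end{equation}

\subsection{Bethe-Heitler Cross Section}

In the atmosphere the target is the screened Coulomb field of a nucleus, $|eA^0(\vec q\,)|=4\pi Z\alpha/(\vec q^{\,2}+\kappa^2)$. We fix the screening momentum $\kappa$ by matching the usual radiation logarithm:
\begin{equation}
\Lambda\equiv\ln\frac m\kappa+\frac12=\ln\left(183\,Z^{-1/3}\right).
\end{equation}

Let $\bm q$ be the transverse momentum transfer. If the Coulomb field acts after the photon, the vertex is $N(\bm p)$ and the energy denominator is $-\Delta(\bm p)$. If it acts first, on the negative-energy state, they are $N(\bm p+\bm q)$ and $+\Delta(\bm p+\bm q)$. Energy conservation fixes the longitudinal transfer $q_3\sim\Delta$. The golden rule gives
\begin{equation}\label{BH0}
\frac{d\sigma_{BH}}{dx}=\frac{\alpha}{2\pi^2}\int d^2p\,d^2q\;\frac{4Z^2\alpha^2}{(\bm q^2+q_3^2+\kappa^2)^2}\,\big\|\psi(\bm p+\bm q)-\psi(\bm p)\big\|^2 .
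\end{equation}

For nitrogen $\kappa\approx9$ keV, whereas $q_3\sim\rho\epsilon_0$ with $\epsilon_0\approx2\times10^{-4}$ eV at 1.42 PeV. We therefore set $q_3=0$, which is the limit of complete screening. Since the integrand is positive, this step can only increase the result, and so can our neglect of the nuclear size. For extreme anomalies, where these two approximations deteriorate, our formula remains an upper bound. This is the direction needed in Sec.~\ref{ineq}.

The two-dimensional Fourier transform of $1/D$ is the Bessel function $K_0(Mr)$. Parseval's identity turns \eqref{BH0} into
\begin{equation}\label{dipole}
\frac{d\sigma_{BH}}{dx}=\frac{\alpha}{2\pi^2}\int d^2r\,\Big[(1-2u)M^2K_1^2(Mr)+m^2K_0^2(Mr)\Big]\,\sigma_{dip}(r),
\end{equation}
where
\begin{equation}
\sigma_{dip}(r)=8Z^2\alpha^2\int d^2q\,\frac{1-\cos\bm q\cdot\bm r}{(\bm q^2+\kappa^2)^2}=\frac{8\pi Z^2\alpha^2}{\kappa^2}\big[1-\kappa rK_1(\kappa r)\big].
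\end{equation}
The integral \eqref{dipole} is dominated by $r\sim1/M\ll1/\kappa$. Up to relative corrections of order $\kappa^2/M^2$, we may use
\begin{equation}
\sigma_{dip}(r)\simeq4\pi Z^2\alpha^2r^2\left(\ln\frac{2}{\kappa r}-\gamma_E+\frac12\right).
\end{equation}

The remaining integrals follow from
\begin{equation}
\int_0^\infty t^{\,l-1}K_j^2(t)\,dt=\frac{2^{\,l-3}}{\Gamma(l)}\,\Gamma\!\left(\frac l2+j\right)\Gamma^2\!\left(\frac l2\right)\Gamma\!\left(\frac l2-j\right)
\end{equation}
and its derivative with respect to $l$, both at $l=4$. The weights $t^3K_1^2$ and $t^3K_0^2$ have integrals $2/3$ and $1/3$. The mean values of $\ln(t/2)+\gamma_E$ with these weights are $-1/12$ and $1/6$, respectively. Hence
\begin{equation}\label{BH}
\boxed{\;\frac{d\sigma_{BH}}{dx}=\frac{4Z^2\alpha^3}{3m^2}\left[\frac{2(1-2u)}{z}\left(\Lambda+\frac1{12}+\frac{\ln z}{2}\right)+\frac1{z^2}\left(\Lambda-\frac16+\frac{\ln z}{2}\right)\right].\;}
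\end{equation}

For $z=1$ this equals $(4Z^2\alpha^3/m^2)[(1-4u/3)\Lambda-u/9]$, which is the Bethe-Heitler formula, including its non-logarithmic term~\cite{bethe,tsai}. Its integral is $\sigma^{SR}_{BH}=(28Z^2\alpha^3/9m^2)(\Lambda-1/42)$. The formation-length estimate of Ref.~\cite{vankov} amounts to multiplying the standard distribution by $1/z$. Equation~\eqref{BH} shows that the mass term scales instead as $1/z^2$, and that the logarithm grows with $z$.

We define the conversion ratio
\begin{equation}\label{S}
S=\frac{\sigma_{BH}}{\sigma_{BH}^{SR}}=\int_0^1 f\big(x,z(x)\big)\,dx ,
\end{equation}
where $f(x,z)$ is the right-hand side of \eqref{BH} divided by $\sigma^{SR}_{BH}$. The conversion length is $1/S$ times its standard value.

\subsection{Bounds on Anomalous Transparency}\label{ineq}

Equations \eqref{rate} and \eqref{BH} contain the same two weights, $2(1-2u)/z$ and $1/z^2$. This allows us to relate $R$, $S$ and $\lambda$ without knowing $z(x)$. We assume Case I and write $L(\beta)=\ln[(1+\beta)/(1-\beta)]$. Over the region $u\geq(1-\beta^2)/4$, the elementary integrals that we need are
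\begin{equation}\label{ints}
\int dx=\beta,\qquad\int\frac{dx}{u}=2L(\beta),\qquad\int\frac{dx}{u^2}=\frac{8\beta}{1-\beta^2}+4L(\beta).
\end{equation}

We start with the threshold. By the definition \eqref{R}, $z(x)\geq4Ru$ for every $x$. Together with $z\geq1$, this gives
\begin{equation}\label{zR}
z(x)\geq z_R(x)\equiv\max\{1,\,4Ru\}.
\end{equation}
A function $z^{-j}(A+\frac12\ln z)$ decreases wherever $A+\frac12\ln z>1/2j$. Since $\Lambda>3$, both terms of $f$ decrease for $z\geq1$. Therefore $f(x,z)\leq f(x,z_R)$.

To make the resulting bound explicit, note that $z_R\leq R$. Both logarithmic factors in \eqref{BH} are then at most $(\Lambda-1/42)\,C(R)$, where
\begin{equation}
C(R)=\frac{\Lambda+\frac1{12}+\frac12\ln R}{\Lambda-\frac1{42}} .
\end{equation}
It remains to compute
\begin{equation}
\Phi(R)=\frac37\int_0^1dx\left[\frac{2(1-2u)}{z_R}+\frac1{z_R^2}\right].
\end{equation}
Put $v=\sqrt{1-1/R}$. The region $u<1/4R$, where $z_R=1$, contributes $1-v+v/7R$. By \eqref{ints}, the region $u\geq1/4R$ contributes $\frac37\left[L(v)/R-v/2R+L(v)/4R^2\right]$. Thus
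\begin{equation}\label{Phi}
\Phi(R)=1-v-\frac{v}{14R}+\frac{3L(v)}{7R}\left(1+\frac1{4R}\right),
\end{equation}
with $\Phi(1)=1$ and $\Phi\simeq3(1+\ln4R)/7R$ at large $R$. We have obtained our first main result:
\begin{equation}\label{main1}
\boxed{\;S\;\leq\;S_{max}(R)\equiv\int_0^1f\big(x,z_R(x)\big)\,dx\;\leq\;C(R)\,\Phi(R).\;}
\end{equation}

The decreasing function $S_{max}$ cannot be improved within Case I. Indeed, at the given $k$ choose
\begin{equation}
w(k)=0,\qquad d(xk)=\frac{m^2}{4k}\max\left\{0,\;4R-\frac1u\right\}.
\end{equation}
This gives $z=z_R$, whose threshold factor is exactly $R$. Rounding the two corners changes $S$ arbitrarily little. The slope of $d$ is at most $4R^2m^2/k^2$, so the rounded function satisfies \eqref{small} in the high-energy limit at fixed $R$.

We turn now to the mean free path. A bound on $R$ does not by itself bound $\lambda$, because the minimum in \eqref{R} could be reached on a very narrow range of $x$. To deal with this, we choose any number $R_*>1$ and split the interval of $x$ into two sets.

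On the set where $\rho\geq R_*$ we have $z\geq z_{R_*}$. By the previous argument, this set contributes at most $C(R_*)\Phi(R_*)$ to $S$. The other set, $X=\{x:\rho<R_*\}$, must supply the rest. On $X$ we have $1\leq z\leq\rho<R_*$, so the logarithms are bounded as before, and
\begin{equation}\label{rest}
S-C(R_*)\Phi(R_*)\;\leq\;\int_Xf\,dx\;\leq\;\frac37\,C(R_*)\int_Xdx\left[\frac{2(1-2u)}{z}+\frac1{z^2}\right].
\end{equation}
Also on $X$, both densities in \eqref{rate} are at least
\begin{equation}
n_*=\min_{\epsilon_0\leq\epsilon\leq R_*\epsilon_0}\,\min\{n_0(\epsilon),n_1(\epsilon)\}.
\end{equation}
Restricting \eqref{rate} to $X$ and inserting \eqref{rest}, we obtain our second main result:
\begin{equation}\label{main2}
\boxed{\;\frac1\lambda\;\geq\;\frac76\,\sigma_T\,n_*\left[\frac{S}{C(R_*)}-\Phi(R_*)\right]\qquad\text{for every }R_*>1.\;}
\end{equation}
No LIV parameter appears in this inequality. Since $C\Phi\to0$ at large $R_*$, the bracket can be made positive for any $S>0$. We do not claim that the constant in \eqref{main2} is optimal.

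Finally, consider Case II with $z\geq z_0$, where $1/2\leq z_0<1$, and a raised threshold $R\geq1$. Equation~\eqref{zR} is replaced by $z\geq z_0z_R$. The function $f$ is still decreasing, and $f(x,z_0z_R)\leq z_0^{-2}f(x,z_R)$. Both inequalities therefore hold with $S_{max}$ and $\Phi$ multiplied by $z_0^{-2}$.

For power laws, observations supply $z_0$. Suppose that $w$ and $d$ are both proportional to the momentum raised to the power $n+1$, with coefficients of any size and sign. Then $z-1\propto k^{n+2}$ at fixed $x$. If the photon is stable at a higher momentum $k_{max}$, then $z\geq0$ there, and consequently
\begin{equation}
z(x)\geq1-(k/k_{max})^{n+2}.
\end{equation}
With $k=1.42$ PeV, $k_{max}=3.7$ PeV~\cite{cygx3} and $n\geq1$, we find $z_0^{-2}<1.13$.

\section{Results and Discussion}

We now specialize the general formulas. We first integrate them in closed form for the LQG model, then evaluate the inequalities for the cosmic backgrounds, and lastly return to the 1.42 PeV event. All numbers are direct evaluations of the formulas given here. We represent air by nitrogen, for which $\Lambda=4.56$.

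\subsection{Closed Forms for the LQG Model}

Let $w$ be the full expression \eqref{w}, and let the leptons obey $E^2=p^2+m^2-\eta_1p^3-\eta_2p^4$. Using $x^2+(1-x)^2=1-2u$ and $x^3+(1-x)^3=1-3u$, we find $y=a/u+b+cu$, with
\begin{equation}
a=\frac{m^2}{s},\qquad b=\frac{2k\,[d(k)-w(k)]}{s},\qquad c=\frac{2\eta_1k^3+3\eta_2k^4}{s}.
\end{equation}
Writing $g=b^2+(1-b)^2$, the integrand of \eqref{BW} becomes
\begin{equation}
\frac{2ab-4a^2}{u^2}+\frac{g+4a-8ab+2ac}{u}+\big[(4b-2)c-2g-8ac\big]+2c\,(c+2-4b)\,u-4c^2u^2 .
\end{equation}
Its integral over $u\geq(1-\beta^2)/4$ is
\begin{align}
P(\beta)={}&(2ab-4a^2)\left[\frac{8\beta}{1-\beta^2}+4L(\beta)\right]+2\,(g+4a-8ab+2ac)\,L(\beta)\nonumber\\
&+\big[(4b-2)c-2g-8ac\big]\beta+\frac c2\,(c+2-4b)\left(\beta-\frac{\beta^3}{3}\right)\nonumber\\
&-\frac{c^2}{4}\left(\beta-\frac{2\beta^3}{3}+\frac{\beta^5}{5}\right).
\end{align}
The condition $y\leq1$ reads $cu^2+(b-1)u+a\leq0$. Above threshold, its solutions in $0<u\leq1/4$ form an interval $[u_-,u_+]$. Therefore
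\begin{equation}\label{BWclosed}
\sigma_{BW}=\frac{2\pi\alpha^2}{s}\left[P\!\left(\sqrt{1-4u_-}\right)-P\!\left(\sqrt{1-4u_+}\right)\right].
\end{equation}
The second term is present only when equal sharing is forbidden, as happens near an asymmetric threshold.

For relativistic leptons we define $Q^2=k^2-\omega^2$ and $\mu=Q^2/4m^2$. Then $z=1+4\mu u$, $R=1+\mu$, $b=Q^2/s$ and $c=0$. With $\beta^2=1-4m^2/(s-Q^2)$, Eq.~\eqref{BWclosed} reduces to
\begin{equation}\label{BWphoton}
\sigma_{BW}=\frac{4\pi\alpha^2}{s}\Big\{(1-b)^2F_0(\beta)+2b(1-b)\,\beta+b^2\big[L(\beta)-\beta\big]\Big\},
\end{equation}
where $F_0=\frac12(3-\beta^4)L(\beta)-\beta(2-\beta^2)$ is the Breit-Wheeler function.

Equation~\eqref{BWphoton} coincides with the known cross section for a transverse photon of virtuality $Q^2$ on a real photon~\cite{budnev}. This is expected when only the photon is modified, and it checks our mass terms independently. Equation~(22) in the arXiv version of Ref.~\cite{carmona} corresponds to an additional term $2abL(\beta)$ inside the braces, which amounts to as much as 25\% at threshold. We do not find this term, and we agree with all the others.

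The conversion ratio can also be integrated for relativistic leptons. For $\mu>0$, put $t=|2x-1|$, so that $z=R(1-v^2t^2)$ and $2(1-2u)=2+(1-z)/\mu$. Define
\begin{equation}
I_j=\int_0^1z^{-j}\,dt,\qquad J_j=\int_0^1z^{-j}\ln z\,dt .
\end{equation}
The substitution $vt=\tanh\varphi$ gives, with $L=L(v)$,
\begin{equation}
I_1=\frac{L}{2vR},\qquad J_1=\frac1{vR}\left[\frac L2\ln4R-\frac{L^2}{4}-\mathrm{Li}_2\!\left(-e^{-L}\right)-\frac{\pi^2}{12}\right].
\end{equation}
Integrating the derivative of $tz^{-j}$ gives $1=(1-2j)I_j+2jR\,I_{j+1}$. This identity and its derivative with respect to $j$ yield
\begin{equation}
I_2=\frac{1+I_1}{2R},\qquad J_0=\frac Lv-2,\qquad J_2=\frac{1-I_1+J_1}{2R}.
\end{equation}
Substituting into \eqref{S}, we obtain
\begin{align}\label{Sphoton}
S=\frac{3}{7\left(\Lambda-\frac1{42}\right)}\Bigg\{&\left(\Lambda+\frac1{12}\right)\left[\left(2+\frac1\mu\right)I_1-\frac1\mu\right]+\left(\Lambda-\frac16\right)I_2\nonumber\\
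&+\frac12\left[\left(2+\frac1\mu\right)J_1-\frac{J_0}{\mu}+J_2\right]\Bigg\}.
\end{align}

This is the transition formula whose absence was noted in Ref.~\cite{martynenko}. It tends to 1 as $\mu\to0$. At large $\mu$, its part proportional to $\Lambda$ reproduces, with logarithmic accuracy, the commonly used asymptote $S\simeq(3/7\mu)\ln2\mu$~\cite{rss12,martynenko}.

For $\omega^2=k^2-k^4/M_{LIV}^2$, the interpolation of Ref.~\cite{martynenko} sets $S=1/2$ at $k=\sqrt{mM_{LIV}}$, which is $\mu=1/4$. Equation~\eqref{Sphoton} gives $S=0.83$ at that point. Determining the effect on their limit would require repeating the shower analysis, which we do not attempt.

\subsection{Quantitative Analysis of Transparency}

Table~\ref{tab1} compares \eqref{Sphoton} with the general bound. Over the range shown, no choice of lepton corrections in Case I can increase the conversion ratio, at fixed $R$, by more than a factor of 1.6. Since $C(4)\Phi(4)=0.492$, the condition $S\geq1/2$ implies $R<4$.

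\begin{table}[h!]
\centering
\caption{Conversion ratio as a function of the threshold factor. The bounds are rounded upward.}
\label{tab1}
\begin{tabular}{lcccccc}
\hline\hline
\textbf{Threshold factor} $R$ & $1.25$ & $2$ & $4$ & $10$ & $100$ & $1000$\\ \hline
Asymptote $(3/7\mu)\ln2\mu$ & --- & --- & --- & $0.14$ & $0.023$ & $0.0033$\\
Relativistic leptons, Eq.~\eqref{Sphoton} & $\;0.83\;$ & $\;0.57\;$ & $\;0.34\;$ & $\;0.17\;$ & $\;0.030\;$ & $\;0.0047\;$\\
General bound $C\Phi$, Eq.~\eqref{main1} & $0.97$ & $0.77$ & $0.50$ & $0.27$ & $0.046$ & $0.0072$\\ \hline\hline
\end{tabular}
\end{table}

In Ref.~\cite{source}, a background is called transparent when photons at its spectral peak are below threshold. This criterion is $R>\epsilon_b/\epsilon_0$. Table~\ref{tab2} applies it to the CMB and to the cosmic infrared and optical backgrounds (CIB and COB), with the peak energies of that work. The standard conversion length in air is $47\ \mathrm{g\,cm^{-2}}$, and the vertical column above LHAASO is about $600\ \mathrm{g\,cm^{-2}}$. Transparency to the CIB peak already requires a conversion length greater than this column.

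\begin{table}[h!]
\centering
\caption{Consequences of transparency at $k=1.42$ PeV ($\epsilon_0=1.84\times10^{-4}$ eV), for any MDRs in Case I.}
\label{tab2}
\begin{tabular}{lccc}
\hline\hline
\textbf{Parameters} & \textbf{COB} & \textbf{CIB} & \textbf{CMB}\\ \hline
Peak energy $\epsilon_b$ [eV] & $1.13$ & $0.0124$ & $6.6\times10^{-4}$\\
Required threshold factor $R$ & $6.1\times10^3$ & $67$ & $3.6$\\
Conversion ratio $S$ & $\;<1.6\times10^{-3}\;$ & $\;<0.063\;$ & $<0.53$\\
Conversion length [$\mathrm{g\,cm^{-2}}$] & $>2.9\times10^4$ & $>740$ & $>88$\\ \hline\hline
\end{tabular}
\end{table}

To go beyond peak energies, we apply \eqref{main2} to the full CMB spectrum at temperature $T$. Let $\bar\epsilon=\epsilon/T$. The Planck distribution satisfies $n(\epsilon)\geq\epsilon^2e^{-\bar\epsilon}/\pi^2$, so that $\mathcal N(\epsilon)\geq(T^3/\pi^2)\,\bar\epsilon^{\,2}e^{-\bar\epsilon}$. Substituting $y=1/(1+t)$ in \eqref{n01}, and using $1-2y(1-y)\geq1/2$, we find
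\begin{equation}
n_1\geq\frac{3T^3}{4\pi^2}\,\bar\epsilon\,e^{-\bar\epsilon},\qquad
n_0\geq\frac{6T^3}{\pi^2}\,\bar\epsilon^{\,2}e^{-\bar\epsilon}\int_0^\infty\frac{t\,e^{-\bar\epsilon t}}{(1+t)^2}\,dt .
\end{equation}
By Jensen's inequality for the convex function $(1+t)^{-2}$, the last integral is at least $(\bar\epsilon+2)^{-2}$. Since $(\bar\epsilon+2)^2\geq8\bar\epsilon$, both densities obey
\begin{equation}\label{ncmb}
n_0,\,n_1\;\geq\;\frac{6T^3}{\pi^2}\,\frac{\bar\epsilon^{\,2}\,e^{-\bar\epsilon}}{(\bar\epsilon+2)^2}.
\end{equation}
The right-hand side is log-concave, so its minimum over an interval lies at an endpoint.

At $k=1.42$ PeV we have $\epsilon_0/T=0.783$ and $T^3/\pi^2=170.8\ \mathrm{cm^{-3}}$. Choosing $R_*=5$ gives $C=1.201$, $\Phi=0.3527$ and $n_*\geq8.9\ \mathrm{cm^{-3}}$. For $S\geq1/2$, Eq.~\eqref{main2} then gives $1/\lambda\geq4.39\times10^{-25}\ \mathrm{cm^{-1}}$. Choosing $R_*=3$ gives $C=1.145$, $\Phi=0.519$ and $n_*\geq28\ \mathrm{cm^{-3}}$, which is more effective for $S$ close to 1. We conclude that
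\begin{equation}\label{horizon}
S\geq0.5\;\Longrightarrow\;\lambda<0.75\ \mathrm{Mpc},\qquad\quad S\geq0.9\;\Longrightarrow\;\lambda<60\ \mathrm{kpc}.
\end{equation}
Including the other backgrounds can only shorten $\lambda$. Thus, for a 1.42 PeV photon that converts at no less than half the standard rate, no MDR in Case I extends the mean free path beyond the Local Group.

\subsection{Observational Connections}

We first consider the parameter of Ref.~\cite{source}. For $\xi=5.5\times10^{-27}\,\mathrm{eV^{-1}}$ and $k=1.42$ PeV, we have $R\approx1.5\times10^7$. Equation~\eqref{Sphoton}, which is an upper bound in this regime, gives $S\lesssim10^{-6}$. The probability of Bethe-Heitler conversion in a slant column of $1000\ \mathrm{g\,cm^{-2}}$ is then at most about $2\times10^{-5}$. In exchange, the probability of surviving the journey rises only from 83\% to 100\%~\cite{source}. The model therefore makes the observation of an electromagnetic shower less likely than in SR, by more than four orders of magnitude. Photonuclear reactions remain possible, but they produce hadronic showers.

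For this particular MDR, the difficulty was anticipated by Vankov and Stanev~\cite{vankov}. What \eqref{main1} adds is that it cannot be removed by changing $\Upsilon$, by restoring $\theta_3$ and $\theta_8$, or by modifying the leptons within Case I. Every such model with the same threshold has $S<1.6\times10^{-6}$.

If the leptons are relativistic, as assumed in Ref.~\cite{source}, our cross section gives a further bound that does not use showers. Jacobson et al.~\cite{jlm} showed that subluminal photons are rapidly radiated by energetic electrons. An electron of momentum $p$ can emit a photon of momentum $k$ when $E(p)>\omega(k)+E(p-k)$. For any $w$, its stability therefore requires
\begin{equation}
\mu(k)\leq\frac{k^2}{4p(p-k)} .
\end{equation}
The leptonic interpretation of the Crab Nebula spectrum involves electrons with $p\approx2.3$ PeV~\cite{crab,lima2}. Under that interpretation, $R\leq1.25$ at 1.42 PeV.

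For $\mu\geq0$, all three terms of \eqref{BWphoton} are non-negative and $1-b\geq1/R$. The expression in braces is thus at least $F_0/R^2$. In \eqref{rate0}, at fixed $\beta$, the argument of $\mathcal N(\epsilon)/\epsilon^2$ is shifted upward by $\mu\epsilon_0$ with respect to SR. For the CMB this function is proportional to $-\ln(1-e^{-\epsilon/T})$, which is a sum of exponentials with positive coefficients and hence log-convex. Its relative decrease is therefore largest at the lower limit, $\epsilon=\epsilon_0$. It follows that
\begin{equation}
\frac{\lambda}{\lambda_{SR}}\;\leq\;R^2\,\frac{\ln\left(1-e^{-\epsilon_0/T}\right)}{\ln\left(1-e^{-R\epsilon_0/T}\right)}\;<\;2.1 .
\end{equation}
With the value $\lambda_{SR}=7.68$ kpc used in Ref.~\cite{source}, the mean free path is at most about 16 kpc for every subluminal photon MDR.

\section{Conclusion}

We have extended the study of threshold anomalies from the kinematics of one LQG dispersion relation to the dynamics of arbitrary small isotropic corrections in the photon and lepton sectors. A single effective mass determines both the Breit-Wheeler cross section \eqref{BW} and the Bethe-Heitler cross section \eqref{BH}. These formulas keep the electron mass, reduce to the known results in their respective limits, and cover the transition region that enters air-shower analyses.

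The central consequence is that transparency and detection cannot be adjusted independently. Raising the threshold by a factor $R$ reduces the conversion cross section to at most $S_{max}(R)$ times its standard value, and this function is optimal. Conversely, a lower limit on the conversion cross section gives an upper limit on the mean free path. In particular, the unlimited horizon proposed for the 1.42 PeV photon would almost entirely prevent that photon from starting an electromagnetic shower.

Our results assume additive conservation of energy and momentum, the gauge-invariant coupling \eqref{dirac}, and coherent Born scattering on the nucleus. They do not apply to deformed conservation laws or to mixing with new particles. The conditions on $S$ in \eqref{horizon} are inputs to be measured, and we have not extracted them from data. A measurement of the depth at which PeV photon showers begin would turn \eqref{main2} into a limit on the gamma-ray horizon that is independent of the source spectrum and of the form of the dispersion relations.

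\end{document}
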